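\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\G}{\mathsf G}
\newcommand{\V}{\mathsf V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A L\'evy--Khintchine theorem for randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $(-\Delta)^s$, with $0<s\le1$ and $n>2s$, outside a Poisson cloud of balls whose capacity density is allowed to \emph{diverge}. We prove that the operator, shifted by a constant, converges in law whenever the centered sum of the capacities does. For $n<4s$, which includes the Laplacian in $\R^3$, no other assumption is needed and we determine \emph{all} nonzero limits. For $n\ge4s$ we assume a bound on one moment of the radii of order less than $n$. The limits are indexed by a Gaussian coefficient and a L\'evy measure. The Gaussian part is the Anderson Hamiltonian with white noise potential. The jump part is a renormalized Dirichlet operator on the complement of infinitely many balls. It is densely defined and has compact resolvent even when no nonzero Sobolev function vanishes on all the balls. The proof is a renormalization argument for Green operators and uses no diagram expansion.
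\end{abstract}
\maketitle

{\small\noindent\textbf{Keywords:} perforated domains, strange term, fractional capacity, Poisson obstacles, renormalization, Anderson Hamiltonian.

\noindent\textbf{MSC 2020:} 35B27, 35R11, 47B80, 60F05, 60G55, 60H25.}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Remove from a bounded Lipschitz domain $U\subset\R^n$ the balls $\overline B_{r_i}(x_i)$, where $(x_i,r_i)$ is a Poisson process of intensity $dx\,\nu_j(dr)$. Let $H_j$ be the operator $(-\Delta)^s$ with Dirichlet conditions on the balls and outside $U$. A ball of radius $r$ has capacity $\kappa r^{n-2s}$, so the mean capacity per unit volume is
\begin{equation}\label{gamma}
\gamma_j:=\kappa\int r^{n-2s}\,d\nu_j(r).
\end{equation}
Homogenization theory describes the case of small obstacles with $\gamma_j\to\gamma<\infty$. The limit is then $(-\Delta)^s+\gamma$, and the ``strange term'' $\gamma$ expresses a law of large numbers for the capacities.

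This paper concerns what happens beyond that size. When $\gamma_j\to\infty$ the spectrum of $H_j$ moves to infinity. The eigenfunctions and the spectral gaps are unaffected by a shift, so the natural question is which limits $H_j-c_j$ can have for deterministic constants $c_j$. For sums of independent random variables, the analogous question is answered by the L\'evy--Khintchine formula. We show that the answer for the operators has the same form. Formally, the limit is
\begin{equation}\label{formal}
\cH_{\sigma,\nu}=(-\Delta)^s+\sigma\xi-\infty\qquad\text{on }U\setminus T.
\end{equation}
Here $\xi$ is a spatial white noise and $T$ is an independent Poisson cloud of balls with intensity $dx\,\nu(dr)$. The sum of the capacities of these balls may be infinite.

\subsection{A brief literature review}
The strange term goes back to Marchenko and Khruslov \cite{MK}, Kac \cite{Ka}, Rauch and Taylor \cite{RT}, Papanicolaou and Varadhan \cite{PV}, and Cioranescu and Murat \cite{CiM}. Dal Maso and Mosco \cite{DM} showed that every limit of unshifted Dirichlet Laplacians is a perturbation of $-\Delta$ by a nonnegative measure. Giunti, H\"ofer, and Vel\'azquez \cite{GHV} treated clustering random holes with finite mean capacity. Fractional obstacle problems were homogenized by Caffarelli and Mellet \cite{CaM} and Focardi \cite{Fo}. Our starting point is the work of Deangelis, Focardi, and Zeppieri \cite{DFZ}, which covers nonlinear nonlocal energies and stationary clustering obstacles of finite capacity density.

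Fluctuations around the homogenized Laplacian were studied by Figari, Orlandi, and Teta \cite{FOT}. Eigenvalue fluctuations are also the subject of the recent preprint \cite{BF}, whose full text we have not been able to consult. Beyond the critical size, Sato \cite{Sa} describes rescaled solutions of the unshifted equation on general domains. The shifted spectrum is understood for periodic holes \cite{Va}. For Poisson holes of fixed volume fraction, the bottom of the spectrum is instead governed by rare clearings \cite{Sz}.

The operator \eqref{formal} without holes is the continuous Anderson Hamiltonian. It is constructed in \cite{AC,La,MvZ} for $s=1$. Ferdinand, Mackowiak, and Minguella \cite{FMM} construct fractional versions with Gaussian noise on the torus in the full subcritical regime; see \cite{MP,De} for discrete approximations. A link between small obstacles and white noise is suggested by the expansions of sausage volumes in terms of self-intersection local times, due to Le Gall \cite{LG} and Rosen \cite{Ro}. We have not found in the literature a construction of \eqref{formal} with a compensated cloud of hard obstacles, or a classification of the limits of $H_j-c_j$.

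\subsection{Main contributions and method of proof}
Theorem \ref{thmA} constructs $\cH_{\sigma,\nu}$. Theorem \ref{thmB} proves convergence to it, and shows that $c_j\sim\gamma_j$ when $\gamma_j\to\infty$. Theorem \ref{thmC} shows that for $n<4s$ there are no other limits. Unlike \cite{DFZ}, we consider only linear operators and Poisson balls.

The main estimate, Proposition \ref{main}, compares two models. They differ in that the obstacles of radius about $\ell$ are replaced by a weak potential of the same capacity, or are deleted if $n\ge4s$. We follow their Green operators through a bounded number of scales, up to a small power of $\ell$. At each scale we adjust the energy, pass to the next scale, and insert the obstacles that have become small relative to it. This scheme follows the renormalization group approach to singular equations of Kupiainen \cite{Ku} and Duch \cite{Du}; see \cite{FG} for a hierarchical Anderson model.

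Two estimates make it work. First, once the energy is adjusted, a change of scale is bounded in a norm that combines a uniform bound with a mean square bound (Lemma \ref{avg}). Second, inserting hard obstacles is a \emph{Lipschitz} operation on Green operators, up to logarithms (Lemma \ref{sparse}). This is the main difficulty, because hard obstacles are not small perturbations, occur at every scale, and overlap. We derive it from a Hardy-type decay estimate in the renormalized medium.

\section{Preliminaries and notation}

\subsection{Basic notation}
Throughout, $0<s\le1$, $n>2s$, and
\[
\beta:=n-2s,\qquad b:=\max\{2s-n/2,\,0\}.
\]
If $n<4s$, then $0<b<s$ and $2b=n-2\beta$. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $E_t$ for the closed $t$-neighborhood of a set $E$. A number is \emph{dyadic} if it is an integer power of $2$. Fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$, $\hat\phi\ge0$ and $\int\phi=1$, and put $\phi_w:=w^{-n}\phi(\cdot/w)$.

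Let $\cE(u):=\|(-\Delta)^{s/2}u\|^2$ on $H^s(\R^n)$. For $s<1$ this equals $\frac12\iint|u(x)-u(y)|^2\mathsf k(x-y)$, with $\mathsf k(y)=c_{n,s}|y|^{-n-2s}$. The capacity of $\overline B_r$ is
\[
\inf\{\cE(u):u=1\text{ a.e. on }B_r\}=\kappa r^\beta .
\]
It is attained in the homogeneous Sobolev space by the equilibrium potential, which lies between $0$ and $C_0(r/|x|)^\beta$.

Our operators act on closed subspaces of $L^2$. Their resolvents and exponentials are extended by zero to the whole space. The lowest eigenvalue is $\lambda_1(H)$, with $\lambda_1=+\infty$ if the subspace is trivial.

\subsection{Media and Green operators}
Fix a bounded open set $U'\supset\overline U$ and embed it in a flat torus $\T$ of side $10(1+\operatorname{diam}U')$. For $\rho\le1$, let $A_\rho$ be the Fourier multiplier on $\T$ with symbol
\[
a_\rho(\omega):=\rho^{-2s}+\int_{|y|\le\rho}(1-\cos\omega\cdot y)\,\mathsf k(y)\,dy\quad(s<1),\qquad a_\rho(\omega):=\rho^{-2}+|\omega|^2\quad(s=1).
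\]
Then $a_\rho\asymp\rho^{-2s}+|\omega|^{2s}$. For $t\le\rho$, the operator $A_t-A_\rho$ is convolution with an even measure supported in $\overline B_\rho$, of total variation $\lesssim t^{-2s}$.

A \emph{medium} is a pair $(V,T)$ with $V\in L^\infty(\T)$ and $T\subset\T$ closed. Its forms are
\[
Q_\rho(u):=\la u,(A_\rho+V)u\ra,\qquad u\in X_T:=\{u\in H^s(\T):u=0\text{ a.e. on }T\}.
\]
When $Q_\rho$ is coercive, $G_\rho f\in X_T$ is defined by $Q_\rho(G_\rho f,v)=\la f,v\ra$ for all $v\in X_T$. We normalize it by
\[
\G_\rho:=\rho^{-2s}G_\rho,\qquad \G^0_\rho:=\rho^{-2s}A_\rho^{-1}.
\]
A superscript $S$ refers to the medium $(V,T\cup S)$.

For dyadic $\rho$, a medium is \emph{$\rho$-regular} if
\begin{equation}\label{reg}
Q_t(u)\ge\tfrac12\la u,\min\{A_t,Zt^{-2s}\}u\ra\qquad\text{for all }u\in X_T\text{ and all dyadic }t\le\rho .
\end{equation}
The constant $Z\ge1$ is fixed in Lemma \ref{decay}. Regularity implies $\|\G_t\|\le2$, and it persists when $T$ is enlarged.

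We use two standard identities. The first is the IMS localization formula: for Lipschitz $\chi$,
\begin{equation}\label{ims}
Q_\rho(\chi u)=Q_\rho(u,\chi^2u)+I_\chi(u),\quad I_\chi(u):=\tfrac12\iint_{|x-y|\le\rho}u(x)u(y)|\chi(x)-\chi(y)|^2\mathsf k(x-y).
\end{equation}
For $s=1$, read $I_\chi(u)=\int u^2|\nabla\chi|^2$. For the second, add the same bounded symmetric operator $B$ to two forms with Green operators $G_1,G_2$. If the new forms have Green operators $\tilde G_1,\tilde G_2$, then
\begin{equation}\label{res}
\tilde G_1-\tilde G_2=(1-\tilde G_1B)(G_1-G_2)(1-B\tilde G_2).
\end{equation}
This follows from $\tilde G_i=(1-\tilde G_iB)G_i=G_i(1-B\tilde G_i)$, and the two form domains need not coincide.

\subsection{Local random operators}\label{ss:local}
Let $\ell>0$ be a small parameter and $\Lambda:=\log(1/\ell)$. A quantity is \emph{negligible} if it is $O(\ell^N)$ for every $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X\preceq Y$ if $X\le\Lambda^CY$ up to a negligible error. For random quantities this is required w.o.p.

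The \emph{noise} consists of a white noise and an independent stationary marked Poisson process on $\T$. A random operator $F$ on $L^2(\T)$ is \emph{strictly $\rho$-local} if it is covariant under translations of the noise and there is $C$ such that, for every Borel set $E$, the operator $F1_E$ maps into $L^2(E_{\Lambda^C\rho})$ and depends only on the noise in $E_{\Lambda^C\rho}$. Any operator with this range satisfies
\begin{equation}\label{schur}
\|F\|\preceq\sup_x\|F1_{B_\rho(x)}\|.
\end{equation}

We call $F$ \emph{$\rho$-local} if w.o.p.\ it is defined, has norm at most $\ell^{-C}$, and differs negligibly from a strictly $\rho$-local operator. This class is closed under sums, products and adjoints. If $\|F\|\le\frac12$ w.o.p., it also contains $(1-F)^{-1}$: truncate the Neumann series after $\Lambda^2$ terms.

Suppose that $F$ is strictly $\rho$-local and $\|F\|\le\delta$ w.o.p. Replacing it by
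\[
|B_\rho|^{-1}\int_\T 1_{\{\|F1_{B_\rho(x)}\|\le\delta\}}\,F1_{B_\rho(x)}\,dx
\]
changes nothing w.o.p.\ and gives $\|F\|\le\Lambda^C\delta$ surely. Expectations of local operators always refer to such a representative, symmetrized if $F$ is symmetric. The choice affects them only negligibly. Set
\[
|F|_\rho:=\big(\E\|F1_{B_\rho}\|^2\big)^{1/2}.
\]
Covering larger balls by balls of radius $\rho$, we obtain for $\rho$-local operators
\begin{equation}\label{ideal}
\|\E F\|\preceq|F|_\rho,\qquad |F|_{L\rho}\lesssim L^{n/2}|F|_\rho\ \ (L\ge1),\qquad |YFY'|_\rho\preceq|F|_\rho\ \text{ if }\|Y\|,\|Y'\|\preceq1 .
\end{equation}
In the same way, $|FF'|_\rho\preceq|F|_\rho|F'|_\rho$ if $F$ and $F'$ are independent.

\section{Statement of the main results}

\subsection{Assumptions}
Radii take values in $(0,1]$. After a rescaling that makes $\operatorname{diam}U'\le1$ this is no restriction, since a ball of radius at least one centered in $U'$ then covers $U$. Set
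\[
q:=2\beta\quad\text{if }n<4s,\qquad\text{and fix any }q\in(0,n)\quad\text{if }n\ge4s .
\]
In both cases $q<n$ and $q\le2\beta$. A pair $(\sigma,\nu)$, with $\sigma\ge0$ and $\nu$ a measure on $(0,1]$, is \emph{$M$-admissible} if
\[
\sigma^2+\int r^q\,d\nu\le M,\qquad\text{and }\sigma=0\text{ when }n\ge4s .
\]
It is \emph{admissible} if this holds for some $M$. For a sequence of finite measures $\nu_j$ on $(0,1]$ we consider the hypotheses
\begin{itemize}
\item[(H1)] $\sup_j\int r^q\,d\nu_j<\infty$;
\item[(H2)] $\kappa^2r^{2\beta}\nu_j\to\sigma^2\delta_0+\kappa^2r^{2\beta}\nu$ weakly as finite measures on $[0,1]$.
\end{itemize}

\begin{rmk}[On the assumptions]
Hypothesis (H2) is the classical criterion for the centered sum of the capacities $\kappa r_i^\beta$ to converge in law \cite{GK}. For $n<4s$ it implies (H1). Under (H1), a subsequence always satisfies (H2), and the limit pair is admissible. A moment of order greater than $n$ would not suffice, because the vacant volume tends to zero if $\int r^n\,d\nu_j\to\infty$.
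\end{rmk}

\subsection{The operators}
Let $\Pi_j$ be a Poisson process on $U'\times(0,1]$ of intensity $dx\,\nu_j(dr)$. The operator $H_j$ is associated with $\cE$ on the functions that vanish a.e.\ outside $U$ and on the balls $\overline B_r(x)$, $(x,r)\in\Pi_j$.

Given an admissible pair, let $\Pi$ be a Poisson process on $\T\times(0,1]$ of intensity $dx\,\nu(dr)$, and let $\xi$ be an independent white noise. Let $T$ be the union of the balls of $\Pi$ centered in $U'$. Put
\[
a:=\frac{n-q}{16n},\qquad w(\ell):=\ell^{\,1-a+a\beta/(4n)} .
\]
If $n\ge4s$, set $V_\ell:=0$. If $n<4s$, set
\[
\Xi_\ell:=\sigma\xi+\int_{\{r\le\ell\}}\kappa r^\beta\delta_x\,\big(\Pi(dx,dr)-dx\,\nu(dr)\big),\qquad V_\ell:=\phi_{w(\ell)}*\Xi_\ell .
\]
Finally, $H^{(\ell)}$ is associated with $\cE(u)+\int V_\ell u^2$ on the functions that vanish a.e.\ outside $U$ and on the finitely many balls centered in $U'$ with $r>\ell$.

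\subsection{The main results}
Let $\ell_k:=2^{-k}\ell_0$, where $\ell_0\in[1,2)$ is chosen so that no $\ell_k$ is an atom of $\nu$.

\begin{thm}[The limit operators]\label{thmA}
For every admissible pair there are constants $C_k$ such that, almost surely,
\[
e^{-(H^{(\ell_k)}-C_k)}\longrightarrow e^{-\cH_{\sigma,\nu}}\qquad\text{in operator norm.}
\]
The limit $\cH_{\sigma,\nu}$ is a densely defined self-adjoint operator on $L^2(U\setminus T)$. It is bounded below and has compact resolvent.
\end{thm}

The space $L^2(U\setminus T)$ is nontrivial with positive probability, because $\int r^n\,d\nu<\infty$.

\begin{thm}[Convergence]\label{thmB}
Assume \textup{(H1)} and \textup{(H2)}. There are constants $c_j$ such that
\[
e^{-(H_j-c_j)}\longrightarrow e^{-\cH_{\sigma,\nu}}
\]
in law, in the space of compact operators on $L^2(U)$ with the operator norm. In particular, the eigenvalues of $H_j-c_j$ converge jointly in law. If $\gamma_j\to\infty$, then $c_j/\gamma_j\to1$.
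\end{thm}

\begin{thm}[Classification]\label{thmC}
Let $n<4s$. Let $\nu_j$ be arbitrary finite measures on $(0,1]$ and $c_j$ arbitrary constants. Suppose that $e^{-(H_j-c_j)}$ converges in law, in operator norm, to a limit $Y$ with $\P(Y\neq0)>0$. Then \textup{(H1)} holds, and $Y$ has the law of $e^{-(\cH_{\sigma,\nu}+c)}$ for some admissible pair and some $c\in\R$.
\end{thm}

\begin{rmk}[The jump part is not a relaxed Dirichlet problem]
Let $(0,\nu)$ be admissible with $\int r^\beta d\nu=\infty$, and let $\nu_j$ be the restriction of $\nu$ to $(1/j,1]$. By Theorem \ref{thmB} and monotonicity, $\lambda_1(H_j)\to\infty$ almost surely. Hence the only function in $H^s(\R^n)$ vanishing outside $U\setminus T$ is zero. The eigenfunctions of $\cH_{0,\nu}$ nevertheless form a basis of $L^2(U\setminus T)$.
\end{rmk}

\begin{rmk}[A second critical size]
Take centers of intensity $\varepsilon^{-n}$ and radii $\min\{\lambda_\varepsilon\varrho_i,1\}$, with $\varrho_i>0$ i.i.d. The strange term appears at $\lambda_\varepsilon=\varepsilon^{n/\beta}$. The theorems describe two larger sizes.
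\begin{itemize}
\item[(a)] Let $n<4s$ and $\E\varrho^{2\beta}<\infty$. At $\lambda_\varepsilon=\varepsilon^{n/(2\beta)}$ the limit is the Anderson Hamiltonian $\cH_{\sigma,0}$, with $\sigma^2=\kappa^2\E\varrho^{2\beta}$. For much smaller $\lambda_\varepsilon$ it is the operator without holes, up to a constant. For much larger $\lambda_\varepsilon$ there is no nonzero limit.
\item[(b)] In any dimension, let $\P(\varrho>t)\sim t^{-\alpha}$ with $\beta<\alpha<\min\{2\beta,n\}$. At $\lambda_\varepsilon=\varepsilon^{n/\alpha}$ the limit is $\cH_{0,\nu}$, where $\nu((t,1])=t^{-\alpha}$ for $t<1$. Here $\int r^\beta d\nu=\infty$.
\end{itemize}
\end{rmk}

We do not obtain a converse for $n\ge4s$.

\section{Some technical auxiliary results}

Constants may depend on $n,s,q,U,U',M$, but not otherwise on $(\sigma,\nu)$. Scales $\rho$ are dyadic and smaller than a constant determined by $U$.

\subsection{Locality of Green operators}
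The first lemma is a form of the Combes--Thomas estimate \cite{CT}.

\begin{lmm}\label{loc}
Consider two media with $Q_t,Q_t'\ge\frac12t^{-2s}\|\cdot\|^2$. For every Borel set $E$ and $D\ge4$,
\[
\|1_{\T\setminus E_{Dt}}\G_t1_E\|\lesssim e^{-cD}.
\]
If the media coincide on $E_{Dt}$, then also $\|(\G_t-\G_t')1_E\|\lesssim e^{-cD}$.
\end{lmm}

\begin{proof}
If $\varphi$ has Lipschitz constant $c/t$ with $c$ small, then $|I_{e^\varphi}(u)|\le\frac14t^{-2s}\|e^\varphi u\|^2$. Formula \eqref{ims} with $u=G_tf$ gives $\|e^\varphi\G_te^{-\varphi}\|\le4$. Take $\varphi=c\operatorname{dist}(\cdot,E)/t$ to get the first bound.

For the second, let $f$ be supported in $E$ and $v:=(G_t-G_t')f$. Let $\chi$ be $t^{-1}$-Lipschitz, equal to one on $E_{Dt/2}$, and supported in $E_{Dt}$. Then $\chi^2v$ is a test function for both media, and $Q_t(v,\chi^2v)=0$. Thus $Q_t(\chi v)=I_\chi(v)$. The right side involves only points at distance at least $(D/2-1)t$ from $E$, where the first bound applies.
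\end{proof}

Consider a stationary random medium that depends on the noise within distance $O(\rho)$ and is $\rho$-regular w.o.p. By Lemma \ref{loc}, its operator $\G_\rho$ is $\rho$-local. A representative is $|B_\rho|^{-1}\int\G^{(x)}1_{B_\rho(x)}dx$, where $\G^{(x)}$ has an additional Dirichlet condition outside $B_{2\Lambda^2\rho}(x)$ and is set to zero if the lower bound in the lemma fails.

\subsection{Decay near the obstacles}
A set $\Sigma$ is \emph{elementary} for $(V,T)$ if it is a point, or if it is contained in $T$ and is either $\T\setminus U$ or a closed ball of radius at most one. Let $\chi_t$ be a $t^{-1}$-Lipschitz cutoff equal to one on $\Sigma_t$ and supported in $\Sigma_{2t}$.

\begin{lmm}\label{decay}
There are $Z\ge1$ and $\zeta\in(0,s/4]$, depending only on $n,s,U,U'$, with the following property. If the medium is $\rho$-regular and $\Sigma$ is elementary, then for $t\le\rho$ and $\|f\|=1$,
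\begin{equation}\label{dec}
\|1_{\Sigma_t}G_\rho\|\lesssim t^{s+\zeta}\rho^{s-\zeta},\qquad Q_\rho(\chi_tG_\rho f)\lesssim\rho^{2s}(t/\rho)^{2\zeta}.
\end{equation}
The first bound also holds for $t\ge\rho$.
\end{lmm}

\begin{proof}
\emph{Step 1: a Hardy inequality on a window of scales.} Fix $\vartheta\in(2s,\min\{n,4\})$. We claim that for $u\in X_T$ and small $\tau$,
\[
\|1_{\Sigma_\tau}u\|^2\lesssim\sum_\omega|\hat u(\omega)|^2\min\{1,\tau(1+|\omega|)\}^\vartheta .
\]
If $\Sigma$ has diameter $O(\tau)$, split $u$ at frequency $1/\tau$ and apply the Sobolev and H\"older inequalities to the low frequencies. Otherwise use the cone condition. For $x\in\Sigma_\tau$, a fixed fraction of the vectors $y\in B_{C\tau}$ satisfy $x+y,\,x+2y\in\Sigma$. For almost every such $y$ we have $u(x)=u(x)-2u(x+y)+u(x+2y)$. Averaging in $y$ and using Plancherel's identity proves the claim.

Summing over scales gives, for every integer $N\ge1$,
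\begin{equation}\label{hardy}
\sum_{i=0}^N(2^{-i}t)^{-2s}\|1_{\Sigma_{2^{-i}t}}u\|^2\le C\la u,\min\{A_t,2^{2sN}t^{-2s}\}u\ra ,
\end{equation}
with $C$ independent of $N$. We take $Z=2^{2sN}$ and choose $N$ below.

\emph{Step 2: iteration.} Let $v:=G_\rho f$ and $h(t):=t^{-2s}\|1_{\Sigma_t}v\|^2$, so that $h(t)\le4\rho^{4s}t^{-2s}$. In $I_{\chi_t}(v)$, pairs at distance at most $t$ contribute $O(h(4t))$. For $j\ge1$, pairs at distance in $(2^{j-1}t,2^jt]$ contribute $O\big(2^{-js}h(2t)^{1/2}h(2^{j+1}t)^{1/2}\big)$. Hence \eqref{ims} gives
\begin{equation}\label{cacc}
Q_\rho(\chi_tv)\lesssim t^{2s}+\sum_{j\ge0}2^{-js}h(2^jt).
\end{equation}
This inequality holds for any set $\Sigma$.

Apply \eqref{hardy} and \eqref{reg} to $\chi_tv$, and use $Q_t\le Q_\rho+t^{-2s}\|\cdot\|^2$. With $h_j:=\rho^{-2s}h(2^{-j}\rho)$ we get
\[
\sum_{i=0}^Nh_{j+i}\le C2^{-js}+C\sum_{l=0}^j2^{-(j-l)s}h_l .
\]
Put $2\zeta:=\min\{1/N,s/2\}$, multiply by $2^{2\zeta j}$, and sum over $0\le j\le J$. This yields
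\[
\frac N2\sum_{l=N}^J2^{2\zeta l}h_l\le C'+C'\sum_{l=0}^J2^{2\zeta l}h_l ,
\]
with $C'$ independent of $N$ and $J$. Choose $N\ge4C'$ and absorb the terms with $l\ge N$. The remaining terms are bounded, so $h_l\lesssim2^{-2\zeta l}$. This is the first bound in \eqref{dec}, and the second follows from \eqref{cacc}.
\end{proof}

\subsection{Inserting sparse obstacles}
Let $S$ be a finite union of points, or of closed balls of radius at most one, possibly together with $\T\setminus U$. We call $S$ \emph{$\rho$-sparse} if every ball of radius $\rho$ meets at most $\Lambda^2$ of these pieces.

If the pieces are elementary, then \eqref{dec} holds for $\Sigma=S$ and $t\ge\ell$, with $\preceq$ in place of $\lesssim$. Indeed, $G_\rho$ has range $\Lambda^2\rho$ up to a negligible error, so the first bound follows from \eqref{schur}. The second again follows from \eqref{cacc}.

\begin{lmm}\label{sparse}
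Let $\rho\ge\ell$ and let $S$ be $\rho$-sparse.
\begin{itemize}
\item[(a)] If the medium is $\rho$-regular and $S$ consists of balls of radius at most $r\in[\ell,\rho]$, then $\|\G_\rho-\G_\rho^S\|\preceq(r/\rho)^{2\zeta}$.
\item[(b)] For two $\rho$-regular media, set $d(t):=\|\G_{t,1}-\G_{t,2}\|$. Then
\[
\|\G^S_{\rho,1}-\G^S_{\rho,2}\|\preceq(\ell/\rho)^{2\zeta}+\max_{\ell\le t\le\rho,\ t\text{ dyadic}}(t/\rho)^{2\zeta}d(t).
\]
\end{itemize}
\end{lmm}

\begin{proof}
(a) Let $\chi_r$ be the cutoff around the set of centers, and let $u:=G_\rho f$. Since $u-\chi_ru$ vanishes on $S$,
\[
0\le\la f,(G_\rho-G^S_\rho)f\ra=\min_{v\in X_{T\cup S}}Q_\rho(u-v)\le Q_\rho(\chi_ru).
\]
Now apply \eqref{dec}.

(b) Let $\|f_i\|=1$ and $v_i:=G^S_{\rho,i}f_i$ for $i=1,2$. For dyadic $t\in[\ell,\rho]$ define
\[
f_{t,i}:=f_i+(A_t-A_\rho)v_i,\qquad h_{t,i}:=(G_{t,i}-G^S_{t,i})f_{t,i},\qquad D_t:=G_{t,1}-G_{t,2}.
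\]
Then $v_i=G^S_{t,i}f_{t,i}$, and so $G_{t,i}f_{t,i}=v_i+h_{t,i}$. Consequently
\begin{equation}\label{tele}
b_t:=\la f_{t,1},D_tf_{t,2}\ra=\la f_1,(G^S_{\rho,1}-G^S_{\rho,2})f_2\ra+\la h_{t,1},f_{t,2}\ra-\la f_{t,1},h_{t,2}\ra .
\end{equation}

Write $A_t-A_\rho$ as a sum of the operators $A_{\tau/2}-A_\tau$, which have range $\tau$ and norm $O(\tau^{-2s})$. Applying \eqref{dec} in the media that contain $S$, we get for any fixed $C$
\[
\|1_{S_{\Lambda^Ct}}f_{t,i}\|\preceq1+\sum_{t<\tau\le\rho}\tau^{-2s}\tau^{s+\zeta}\rho^{s-\zeta}\lesssim(\rho/t)^{s-\zeta}.
\]
By Lemma \ref{loc}, up to negligible errors, $h_{t,i}$ is supported in $S_{\Lambda^2t}$ and depends only on the values of $f_{t,i}$ there. Hence $\|h_{t,i}\|\preceq t^{2s}(\rho/t)^{s-\zeta}$. The last two terms of \eqref{tele} are therefore $\preceq\rho^{2s}(t/\rho)^{2\zeta}$ in absolute value.

Now let $J:=A_{t/2}-A_t$ and $y_i:=G_{t/2,i}f_{t/2,i}$. Then
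\[
y_i=G_{t,i}(f_{t/2,i}-Jy_i)=G_{t,i}(f_{t,i}-Jh_{t/2,i}).
\]
Since $b_{t/2}=\la y_1,f_{t/2,2}\ra-\la f_{t/2,1},y_2\ra$ and $J$ is symmetric, it follows that
\[
b_{t/2}=\la f_{t,1}-Jh_{t/2,1},\,D_t(f_{t,2}-Jh_{t/2,2})\ra .
\]
Each term of $b_{t/2}-b_t$ contains a factor $Jh_{t/2,i}$, which is supported near $S$. Moreover, $D_t$ has range $\Lambda^2t$ up to a negligible error. The bounds above thus give
\[
|b_{t/2}-b_t|\preceq t^{2s}d(t)(\rho/t)^{2s-2\zeta}=\rho^{2s}(t/\rho)^{2\zeta}d(t).
\]
Sum these $O(\Lambda)$ increments, starting from $|b_\rho|\le\rho^{2s}d(\rho)$, and use \eqref{tele} at the smallest dyadic $t\ge\ell$.
\end{proof}

\subsection{A single small obstacle}
In this subsection $n<4s$. Let $g_x$ be the kernel of $\G^0_\rho$ with pole at $x$. Scaling and the embedding $H^{2s}\subset C^b$ give
\begin{equation}\label{holder}
\|g_x\|\lesssim\rho^{-n/2},\qquad\|g_x-g_y\|\lesssim\rho^{-n/2}(|x-y|/\rho)^b .
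\end{equation}

\begin{lmm}\label{one}
For $r\le\rho$, the operator $\G_\rho$ of the medium $(0,\overline B_r(x))$ satisfies
\[
\|\G^0_\rho-\G_\rho-\kappa r^\beta\rho^{2s}g_x\otimes g_x\|\lesssim(r/\rho)^{\beta+\min\{b,\beta\}} .
\]
In particular, $\|\G_\rho^0-\G_\rho\|\lesssim(r/\rho)^\beta$.
\end{lmm}

\begin{proof}
Rescale so that $\rho=1$ and $x=0$. We may assume that $r$ is small. Write $A=A_1$, and consider the Hilbert seminorm
\[
[u]^2:=\min\{\la v,Av\ra:v=u\text{ on }B_r\}.
\]
For $\|f\|=1$ and $u=A^{-1}f$ we have $\la f,(\G_1^0-\G_1)f\ra=[u]^2$.

The function $\tilde u:=u-u(0)$ satisfies $A\tilde u=f-u(0)$ and $|\tilde u(y)|\lesssim|y|^b$. By \eqref{ims}, with a cutoff between $B_r$ and $B_{2r}$,
\[
[\tilde u]^2\lesssim r^{n/2+b}+r^{\beta+2b}=2r^{\beta+2b}.
\]
It therefore suffices to show that $[1]^2=\kappa r^\beta+O(r^{2\beta})$.

For the upper bound, test with $(e-C_0r^\beta)_+/(1-C_0r^\beta)$, where $e$ is the equilibrium potential. This function is supported in $\overline B_1$. Its squared $L^2$ norm is $O(r^{2\beta})$ because $2\beta<n$.

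For the lower bound, let $v$ attain $[1]$. Then $|\la v,f\ra|=|\la v,Au\ra|\le[1][u]\lesssim r^\beta$ for all unit $f$, so $\|v\|\lesssim r^\beta$. Let $\chi$ be a cutoff between $B_1$ and $B_2$. Since $\la v,A\chi^2v\ra=[1]^2$, formula \eqref{ims} gives
\[
\kappa r^\beta\le\cE(\chi v)\le[1]^2+C\|v\|^2 .\qedhere
\]
\end{proof}

\subsection{Averaging under a change of scale}
Let $R\le\ell^c$ be a reference scale, for some $c>0$. For $\ell\le\rho\le R$, we write $F=\cO_\rho(\delta)$ if $F$ is $\rho$-local and
\[
\|F\|\preceq\delta,\qquad|F|_\rho\preceq(\rho/R)^b\delta .
\]
When $n\ge4s$ the second condition follows from the first.

\begin{lmm}\label{avg}
Let $F=\cO_\rho(\delta)$ be real and symmetric, with $\E\la1,F1\ra$ negligible. Let $\rho'=L\rho\le R$ with $L\ge1$ dyadic, and put $\Gamma:=A_\rho A_{\rho'}^{-1}$. Then
\[
L^{-2s}\Gamma F\Gamma=\cO_{\rho'}(\delta).
\]
\end{lmm}

\begin{proof}
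The operator $\Gamma=1+(A_\rho-A_{\rho'})A_{\rho'}^{-1}$ is $\rho'$-local, and its symbol satisfies
\begin{equation}\label{sym}
|\Gamma(\omega)-1|\lesssim L^{2s}(1+|\rho'\omega|)^{-2s}.
\end{equation}
Split $F=\E F+F^\circ$.

\emph{Step 1: the mean.} By \eqref{ideal}, $\E F$ is a convolution operator of range $\Lambda^C\rho$ and norm $\preceq(\rho/R)^b\delta$. Its kernel defines an operator on $\R^n$ with the same bound. The symbol $\mathsf f$ is even and $\mathsf f(0)$ is negligible. Bernstein's inequality for functions of exponential type then gives
\[
|\mathsf f(\omega)|\preceq(\rho/R)^b\delta\min\{1,|\rho\omega|^2\}.
\]
By \eqref{sym}, $\Gamma\lesssim L^{2s}$ and $\Gamma\min\{1,|\rho\omega|^{2s}\}\lesssim1$. Hence $\|L^{-2s}\Gamma(\E F)\Gamma\|\preceq(\rho/R)^b\delta$, which gives both required bounds for the mean.

\emph{Step 2: the uniform bound on the fluctuation.} Let $\Phi_0:=1$, and for $j\ge1$ let $\Phi_j$ be convolution with $\phi_{2^j\rho}$. By \eqref{sym},
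\[
\Gamma=\mathsf M\sum_{1\le2^j\le L}2^{2sj}\Phi_j
\]
for a multiplier $\mathsf M$ of norm $O(1)$.

Let $1\le j\le k$. The kernel of $\Phi_jF^\circ\Phi_k$ at $(x,y)$ is
\[
\sum_P\big\la F^\circ\big(1_P\,\phi_{2^j\rho}(\cdot-x)\big),\phi_{2^k\rho}(\cdot-y)\big\ra ,
\]
a sum over $O(2^{nj})$ cubes $P$ of side comparable to $\rho$. Each term is centered and has size $\preceq2^{-nj}(2^k\rho)^{-n}\|F^\circ1_P\|$. The terms split into $\Lambda^C$ families of independent variables. By Bernstein's inequality for sums, the kernel is
\[
\preceq(2^k\rho)^{-n}\delta\big(2^{-nj}+2^{-nj/2}(\rho/R)^b\big).
\]
The kernel is $\ell^{-C}\delta$-Lipschitz, so a union bound over a fine grid makes this uniform in $(x,y)$. It vanishes for $|x-y|>\Lambda^C2^k\rho$. Schur's test gives
\[
\|\Phi_jF^\circ\Phi_k\|\preceq\delta\big(2^{-nj}+2^{-nj/2}(\rho/R)^b\big)\le2\cdot2^{-2sj}\delta ,
\]
where we used $n>2s$ and $2^j\rho\le R$. For $j=0$ this bound is immediate. Summing over $j$ and $k$ proves $\|L^{-2s}\Gamma F^\circ\Gamma\|\preceq\delta$.

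\emph{Step 3: the mean square bound.} We may assume $n<4s$. Then $\Gamma_1:=\Gamma-1$ satisfies $\sum_\omega\Gamma_1(\omega)^2\lesssim L^{4s}\rho'^{-n}$. For the normalized Fourier modes $e_\omega$, a decomposition into cubes gives
\[
\E|\la e_\omega,F^\circ e_{\omega'}\ra|^2\preceq\rho^n|F|_\rho^2,\qquad\E\|F^\circ e_\omega\|^2\preceq|F|_\rho^2 .
\]
A stationary Hilbert--Schmidt operator $Y$ satisfies $|Y|^2_{\rho'}\lesssim\rho'^n\E\|Y\|_{HS}^2$. Therefore
\[
|\Gamma_1F^\circ\Gamma_1|_{\rho'}\preceq L^{4s-n/2}|F|_\rho,\qquad|F^\circ\Gamma_1|_{\rho'}+|\Gamma_1F^\circ|_{\rho'}\preceq L^{2s}|F|_\rho .
\]
Also $|F^\circ|_{\rho'}\preceq L^{n/2}|F|_\rho$ by \eqref{ideal}. Altogether,
\[
|L^{-2s}\Gamma F^\circ\Gamma|_{\rho'}\preceq L^b|F|_\rho\preceq(\rho'/R)^b\delta .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Comparison of two consecutive cutoffs}

\begin{prop}\label{main}
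There is $c_*>0$ such that the following holds for all small $\ell$, uniformly over $M$-admissible pairs. There are numbers $c_1,c_2\in[-\ell^{-2s},\ell^{-2s}]$ and $z=R^{-2s}\in[2,\ell^{-c_*/10}]$ such that w.o.p.\ the operators $H^{(\ell/2)}-c_1+z$ and $H^{(\ell)}-c_2+z$ are at least $z/2$, and their inverses satisfy
\begin{equation}\label{close}
\|\cR_1-\cR_2\|\le\ell^{c_*}.
\end{equation}
Moreover, there is a random set $E$ such that w.o.p., for all unit $f\in L^2(U)$ and $i=1,2$,
\begin{equation}\label{lower}
Cz\la f,\cR_if\ra\ge\la f,\G_R^0f\ra-C\|1_Ef\|-o(1).
\end{equation}
Here $R\le\ell^c$ and $\E|E\cap U\setminus T|\le\ell^c$. For a fixed $x_0\in U$, we have $\P(E\cap B_R(x_0)=\emptyset)\ge c$.
\end{prop}

\begin{proof}
\emph{Step 1: scales and induction hypothesis.} Let $\rho_0$ be a dyadic number comparable to $\ell^{1-a}$, and let $\eta:=\ell^{2c_*}$. The exponent $c_*$ is determined in Step 2, in terms of $n,s,q,\zeta$ only, and is such that $\eta\ge(\ell/\rho_0)^{2\zeta}$. Let $m$ be a dyadic number comparable to $\ell^{-\theta}$, and set
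\[
\delta:=m^{-3},\qquad C_1:=\frac3{2\zeta},\qquad\rho_k:=m^k\rho_0,\qquad r_k:=m^{-C_1}\rho_k .
\]
Let $R=\rho_K$ be the largest $\rho_k$ with $\rho_k^{n-q}\le\delta^2m^{-q(C_1+1)}$. Then $R\ge m^{-C_2}$, with $C_2$ independent of $\theta$. We can thus fix $\theta>0$, after $c_*$, so small that
\[
r_0\ge\ell,\qquad K\ge1,\qquad\eta\le\delta,\qquad R^{-2s}\le\ell^{-c_*/10}.
\]
The number $K$ is bounded independently of $\ell$, so each step may lose a power of $\Lambda$. Since $\nu((r,1])\le Mr^{-q}$ and $n-q\ge2b$,
\begin{equation}\label{count}
\rho_k^n\,\nu((r_{k-1},1])\le M\delta^2(\rho_k/R)^{2b}\qquad(1\le k\le K).
\end{equation}

Let $T(r,r']$ be the union of all balls of $\Pi$ in $\T$ with radius in $(r,r']$. At stage $k$ we consider the two stationary media
\[
\big(V_{\ell/2}-c_1,\ T(\ell/2,r_k]\big),\qquad\big(V_\ell-c_2,\ T(\ell,r_k]\big),
\]
with deterministic constants $c_i$ that depend on $k$. Put $F_i:=\G_{\rho_k,i}-\G^0_{\rho_k}$. We prove by induction on $k\le K$ that:
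\begin{itemize}
\item[(I1)] w.o.p.\ both media satisfy \eqref{reg} for $\rho=\rho_k$, with $1-o(1)$ in place of $\frac12$;
\item[(I2)] $F_1,F_2=\cO_{\rho_k}(\delta)$ and $F_1-F_2=\cO_{\rho_k}(\eta)$;
\item[(I3)] $\|\G_{t,1}-\G_{t,2}\|\preceq\eta+(\ell/t)^{2\zeta}$ for all dyadic $t\in[\ell,\rho_k]$.
\end{itemize}

\emph{Step 2: the initial scale.} Take $c_1=c_2=0$. Write $\rho=\rho_0$, $w=w(\ell)$, $\V_1:=\rho^{2s}V_{\ell/2}$ and $\V_2:=\rho^{2s}V_\ell$. In this step $c>0$ depends only on $n,s,q$. We have
\[
p:=\rho^n\nu((\ell/2,1])\lesssim\rho^n\ell^{-q}\le1 .
\]
By the Poisson tail bound, the obstacles of both media are $\rho$-sparse w.o.p.

If $n<4s$, Bernstein's inequality bounds the $L^\Lambda(\P)$ norm of $w^{|\alpha|}\partial^\alpha\V_i(x)$ by $C_\alpha\Lambda\upsilon$, where
\[
\upsilon:=\rho^{2s}(w^{-n/2}+\ell^\beta w^{-n}).
\]
Its $L^2(\P)$ norm is at most $C_\alpha\rho^{2s}w^{-n/2}$. Sobolev embedding on cubes of side $w$ then gives the first two bounds in
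\begin{equation}\label{pot}
\|\V_i\|_\infty\preceq\upsilon,\qquad|\V_i|_\rho\lesssim\rho^b(\rho/w)^n,\qquad\upsilon(\rho/w)^n\le\ell^c,\qquad p\lesssim\rho^{3b/2}.
\end{equation}
The last two follow from the definitions of $a$ and $w$. Indeed,
\[
\upsilon(\rho/w)^n\asymp\rho^b\ell^{-3a\beta/8}+\ell^{a\beta/2},\qquad p\lesssim\rho^{2b}\ell^{-2a\beta},\qquad 2a\beta\le b/4 .
\]
If $n\ge4s$, put $\upsilon:=0$.

In both cases $\|\V_i\|_\infty=o(1)$ w.o.p., which gives (I1). Lemma \ref{sparse}(a) gives
\[
\|F_i\|\preceq\delta+\upsilon,\qquad\|\G_{t,1}-\G_{t,2}\|\preceq\upsilon+(\ell/t)^{2\zeta}.
\]
For small $c_*$ this proves (I3) and the uniform bounds in (I2). It remains to prove, for $n<4s$, that
\begin{equation}\label{init}
|F_i|_\rho\preceq\rho^b,\qquad|F_1-F_2|_\rho\preceq\ell^c\rho^b .
\end{equation}
These complete (I2), because $R^b\le\delta$.

Let $\tilde\G_i$ be the normalized Green operators at scale $\rho$ with the same obstacles and no potential. The ball $B_{2\Lambda^2\rho}$ contains two or more centers with probability $\preceq p^2$. When it contains at most one, Lemmas \ref{loc} and \ref{one} apply. Thus
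\begin{equation}\label{hard}
|\tilde\G_i-\G^0_\rho|_\rho^2\preceq\rho^n\int(r/\rho)^{2\beta}d\nu+p^2\lesssim\rho^{2b}.
\end{equation}
Next expand
\[
\G_{\rho,i}=\tilde\G_i-\tilde\G_i\V_i\tilde\G_i+\tilde\G_i\V_i\G_{\rho,i}\V_i\tilde\G_i .
\]
The potential $\V_i$ is independent of $\tilde\G_i$. Hence \eqref{pot} and \eqref{hard} give
\begin{equation}\label{born}
|\G_{\rho,i}-\tilde\G_i+\G^0_\rho\V_i\G^0_\rho|_\rho\preceq(\rho^b+\upsilon)|\V_i|_\rho\preceq\ell^c\rho^b .
\end{equation}

By \eqref{holder}, the operator $\G^0_\rho\,\phi_w(\cdot-x)\,\G^0_\rho=\int\phi_w(y-x)\,g_y\otimes g_y\,dy$ has Hilbert--Schmidt norm $O(\rho^{-n})$. In that norm it differs from $g_x\otimes g_x$ by $O(\rho^{-n}(w/\rho)^b)$. The $L^2$ isometry for stochastic integrals and stationarity now yield
\begin{equation}\label{iso}
|\G^0_\rho\V_i\G^0_\rho|_\rho\preceq\rho^b,\qquad|\G^0_\rho\V'\G^0_\rho|_\rho\preceq\rho^b(w/\rho)^b,
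\end{equation}
where $\V':=\rho^{2s}(\phi_w-\phi_{w(\ell/2)})*\Xi_{\ell/2}$. Together with \eqref{hard} and \eqref{born}, this proves the first bound in \eqref{init}.

For the second, let
\[
\mathsf P:=\rho^{2s}\sum_{(x,r)\in\Pi,\ \ell/2<r\le\ell}\kappa r^\beta\phi_w(\cdot-x).
\]
Then $\V_2-\V_1=\V'+\mathsf P-\E\mathsf P$, with $\|\mathsf P\|_\infty\preceq1$ and $\E\mathsf P\lesssim p$. The case distinction used for \eqref{hard}, now with the full statement of Lemma \ref{one}, gives
\[
|\tilde\G_1-\tilde\G_2+\G^0_\rho\mathsf P\G^0_\rho|_\rho\preceq\rho^b\big((\ell/\rho)^{\min\{b,\beta\}}+(w/\rho)^b\big)+p .
\]
Combining this with \eqref{born} and \eqref{iso} finishes the proof of \eqref{init}.

\emph{Step 3: adjusting the constants.} Assume (I1)--(I3) at a stage $k<K$, and write $\rho=\rho_k$. Increasing $c_i$ by $\mu\rho^{-2s}$ replaces $\G_{\rho,i}$ by
\[
\G_i(\mu):=(1-\mu\G_{\rho,i})^{-1}\G_{\rho,i}.
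\]
Let $\psi_i(\mu)$ be the mean of $|\T|^{-1}\la1,\G_i(\mu)1\ra$, conditioned on the event where (I1) and the uniform bounds in (I2) hold. Since $\G^0_\rho1=1$, we have
\[
|\psi_i(0)-1|\preceq(\rho/R)^b\delta,\qquad\psi_i'(\mu)=(1-\mu)^{-2}+o(1)\quad\text{for }|\mu|\le\tfrac1{10}.
\]
So there is $\mu_i$ with $\psi_i(\mu_i)=1$ and $|\mu_i|\preceq(\rho/R)^b\delta$. By \eqref{res} and \eqref{ideal}, $|\psi_1(\mu_1)-\psi_2(\mu_1)|\preceq(\rho/R)^b\eta$. Hence $|\mu_1-\mu_2|\preceq(\rho/R)^b\eta$.

Increase $c_i$ by $\mu_i\rho^{-2s}$. These bounds and \eqref{res} show that (I1)--(I3) still hold. In addition, $\E\la1,F_i1\ra$ is now negligible.

\emph{Step 4: changing the scale.} Let $\rho'=L\rho$ with $L\in[1,m]$ dyadic, and let $J:=A_\rho-A_{\rho'}$, so that $\|J\|\le C\rho^{-2s}$. For $u$ in the form domain,
\[
Q_{\rho,i}(u)\ge\sup_f\big(2\la u,f\ra-\la f,G_{\rho,i}f\ra\big).
\]
Since $G_{\rho,i}\le A_\rho^{-1}+\rho^{2s}\|F_i\|$, the form $Q_{\rho',i}$ is bounded below by the multiplier
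\[
\frac{a_\rho}{1+\|F_i\|\rho^{2s}a_\rho}-(a_\rho-a_{\rho'}).
\]
Where $a_\rho\le2(C+Z)\rho^{-2s}$, this is at least $(1-o(1))a_{\rho'}$, because $m^2\|F_i\|=o(1)$. Elsewhere it is at least $Z\rho^{-2s}$. So (I1) holds up to the scale $\rho_{k+1}$.

With $\Gamma$ as in Lemma \ref{avg},
\[
1+G_{\rho',i}J=(1-G_{\rho,i}J)^{-1}=Y_i\Gamma,\qquad Y_i:=(1-\rho^{2s}\Gamma F_iJ)^{-1}.
\]
As $\|\rho^{2s}\Gamma F_iJ\|\preceq m^2\delta$, the operator $Y_i$ is $\rho'$-local and has norm at most $2$ w.o.p. Identity \eqref{res} becomes
\[
\G_{\rho',1}-\G_{\rho',2}=Y_1\,L^{-2s}\Gamma(F_1-F_2)\Gamma\,Y_2^* .
\]
By Lemma \ref{avg} and \eqref{ideal}, this is $\cO_{\rho'}(\eta)$. Replacing one medium by the free one gives $\G_{\rho',i}-\G^0_{\rho'}=\cO_{\rho'}(\delta)$ in the same way. Thus (I2) and (I3) hold at the scale $\rho_{k+1}$, for the obstacles of stage $k$.

\emph{Step 5: inserting the next obstacles.} Write $\rho=\rho_{k+1}$ and add $S:=T(r_k,r_{k+1}]$ to both media. By \eqref{count}, $S$ is $\rho$-sparse w.o.p. Property (I1) persists. Lemma \ref{sparse}(b), applied at each dyadic scale in $[\ell,\rho]$, shows that (I3) persists. By Lemma \ref{sparse}(a) and (I3),
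\[
\|\G^S_{\rho,i}-\G_{\rho,i}\|\preceq\delta,\qquad\|(\G^S_{\rho,1}-\G_{\rho,1})-(\G^S_{\rho,2}-\G_{\rho,2})\|\preceq\eta .
\]
After multiplication by $1_{B_\rho}$, these operators are negligible unless a new center lies in $B_{2\Lambda^2\rho}$. By \eqref{count} that event has probability $\preceq(\rho/R)^{2b}$. The operators are therefore $\cO_\rho(\delta)$ and $\cO_\rho(\eta)$ respectively. This proves (I2) and closes the induction.

\emph{Step 6: the remaining obstacles and the boundary.} At stage $K$, let $S$ be the union of $\T\setminus U$ and the balls centered in $U'$ with $r>r_K$. By \eqref{count},
\begin{equation}\label{big}
\int_{\{r>r_K\}}(r+2\Lambda^2R)^n\,d\nu\lesssim1,\qquad\int_{\{r>r_K\}}\big((r+\Lambda^2R)^n-r^n\big)\,d\nu\le\ell^c .
\end{equation}
For the second bound we used $(r+t)^n-r^n\lesssim t^n+t^{\min\{1,n-q\}}r^q$. In particular, $S$ is $R$-sparse w.o.p., and Lemma \ref{sparse}(b) gives $\|\G^S_{R,1}-\G^S_{R,2}\|\preceq\eta$.

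The form domains are now those of $H^{(\ell/2)}$ and $H^{(\ell)}$. The forms in the statement equal $Q_{R,i}+B$, where $B$ accounts for the jumps longer than $R$ and satisfies $0\le B\lesssim z$. This gives the lower bound $z/2$. Identity \eqref{res} gives \eqref{close}. Also $|c_i|\le K\rho_0^{-2s}\le\ell^{-2s}$.

Finally, $Q_{R,i}+B\le CQ_{R,i}$, so $Cz\cR_i\ge\G^S_{R,i}$. Lemma \ref{loc} and (I2) then give \eqref{lower} with $E:=S_{\Lambda^2R}$. The stated properties of $E$ follow from \eqref{big} and the Lipschitz regularity of $\partial U$.
\end{proof}

\subsection{Construction of the limit}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{main} with $\ell=\ell_k$, for $k\ge k_0$ large. Denote by $\alpha_k$ and $\alpha_k'$ the constants it attaches to $H^{(\ell_k)}$ and $H^{(\ell_{k+1})}$, and by $z_k$ the value of $z$.

Test \eqref{lower} with the normalized indicator of $B_R(x_0)$. With probability bounded below, both shifted operators then have $\lambda_1\le Cz_k$. They also have $\lambda_1\ge-z_k/2$ w.o.p. The operator $H^{(\ell_{k+1})}$ occurs in two consecutive comparisons, so $|\alpha_k'-\alpha_{k+1}|\lesssim\ell_k^{-c_*/10}$. Define
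\[
C_{k_0}:=\alpha_{k_0},\qquad C_{k+1}:=C_k+\alpha_k'-\alpha_k,\qquad\hat H^k:=H^{(\ell_k)}-C_k,\qquad y_k:=\ell_k^{-c_*/8}.
\]
Then $|C_k-\alpha_k|\lesssim\ell_k^{-c_*/10}$. Apply \eqref{res} with the constant $y_k-z_k-C_k+\alpha_k\in[0,2y_k]$. With probability at least $1-\ell_k$, we obtain
\begin{equation}\label{chain}
\hat H^k,\hat H^{k+1}\ge1-y_k,\qquad\|(\hat H^k+y_k)^{-1}-(\hat H^{k+1}+y_k)^{-1}\|\le y_k^{-8}.
\end{equation}
Almost surely this holds for all $k\ge i$, for some random $i\ge k_0$.

By \eqref{chain}, the negative parts of $\lambda_1(\hat H^k)$ and $\lambda_1(\hat H^{k+1})$ differ by at most $y_k^{-6}$. Hence $\hat H^k\ge\frac12-y_i$ for all $k\ge i$. Another use of \eqref{res} gives
\begin{equation}\label{cauchy}
\|(\hat H^k+y_i)^{-1}-(\hat H^{k+1}+y_i)^{-1}\|\le9y_k^{-6}\qquad(k\ge i).
\end{equation}
The resolvents thus converge in norm to a compact operator $\cR\ge0$, whose range lies in $L^2(U\setminus T)$. Define $\cH:=\cR^{-1}-y_i$ on the closure of this range. By the continuous functional calculus, $e^{-\hat H^k}\to e^{-\cH}$ in norm.

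It remains to show that the range is dense in $L^2(U\setminus T)$. Otherwise there is a unit $f\in L^2(U\setminus T)$ with $\cR f=0$. Then \eqref{cauchy}, started from $k$ instead of $i$, gives $\|(\hat H^k+y_k)^{-1}f\|\lesssim y_k^{-6}$. By the resolvent identity, the left side of \eqref{lower} for $\cR_2$ is $O(y_k^{-4})$. The right side tends to $1$, because $\G_R^0\to1$ strongly and $|E\cap U\setminus T|\to0$ almost surely. This is a contradiction.
\end{proof}

The proof is uniform over $M$-admissible pairs. We record three consequences:
\begin{itemize}
\item[(U1)] for fixed $k$, the constant $C_k$ is uniformly bounded;
\item[(U2)] $\|e^{-\hat H^k}-e^{-\cH}\|\to0$ in probability, uniformly;
\item[(U3)] $\P(\|e^{-\cH}\|\ge c)\ge c$ for a uniform $c>0$.
\end{itemize}
For (U3), note that $\lambda_1(\hat H^{k_0})\le y_{k_0}$ with probability bounded below, and apply \eqref{cauchy} with $i=k_0$.

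We shall also use the convergence of types. If $X_k\to X$ and $e^{\tau_k}X_k\to Y$ in law, and neither limit vanishes almost surely, then $\tau_k$ converges to some $\tau\in\R$ and $Y$ has the law of $e^\tau X$.

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Step 1: a fixed cutoff.} Let $H_j^{(\ell_k)}$ be the operators associated with $(0,\nu_j)$. We claim that $e^{-H_j^{(\ell_k)}}\to e^{-H^{(\ell_k)}}$ in law for fixed $k$.

By (H2), the finite Poisson configurations with $r>\ell_k$ converge in law. The potentials are independent of them and converge in law in $C(\T)$. Indeed, (H2) gives convergence of their characteristic functionals, and second moment bounds on their derivatives give tightness.

The resolvent depends continuously on the potential and on the finitely many balls. To see the latter, fix $\rho$ with $\rho^{2s}\|V\|_\infty\le\frac12$. Suppose that two obstacle sets lie in the $t$-neighborhoods of each other. By Lemma \ref{decay}, \eqref{cacc}, and the variational formula in the proof of Lemma \ref{sparse}(a), both Green operators are within $O(t^{2\zeta})$ of the Green operator for their union. Identity \eqref{res} transfers this to the resolvents and proves the claim.

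\emph{Step 2: removing the cutoff.} Since $\nu_j$ is finite, almost surely $H_j^{(\ell_k)}$ equals $H_j$ minus a deterministic constant for all large $k$. By (U3), $\cH_{0,\nu_j}$ is therefore $H_j$ minus a constant.

By (U1), every subsequence has a further subsequence along which $C_k(0,\nu_j)-C_k(\sigma,\nu)\to\tau_k$ for all $k$. By Step 1 and (U2), the laws of $e^{-\cH_{0,\nu_j}}$ are then Cauchy in the Prokhorov metric. Their limit $Y$ is also the limit in law of $e^{\tau_k}e^{-\hat H^k}$, and it does not vanish almost surely by (U3). So $Y$ has the law of $e^\tau e^{-\cH_{\sigma,\nu}}$ for some $\tau$.

It follows that the infimum over $c$ of the Prokhorov distance between the laws of $e^{-(H_j-c)}$ and $e^{-\cH_{\sigma,\nu}}$ tends to zero. Take $c_j$ to be near minimizers.

\emph{Step 3: the size of $c_j$.} Suppose $\gamma_j\to\infty$, and put $t:=1/\gamma_j$ and $\rho:=t^{1/(2s)}$. Let $X$ be the process generated by $-(-\Delta)^s$, started at $x\in U$. Let $\mathcal S_r$ be the $r$-neighborhood of $X[0,t]$. We use the law of large numbers for the sausage:
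\[
\frac{|\mathcal S_r|}{t\kappa r^\beta}\to1\quad\text{in }L^1\qquad\text{as }r/\rho\to0 .
\]
It follows by scaling from the asymptotics of the mean \cite{Ge} and the subadditive ergodic theorem \cite{Ki}.

Fix a small $\epsilon$ and a large $D$, and suppose that the path stays in $B_{D\rho}(x)$. For $r\ge\epsilon\rho$, both $tr^\beta$ and $|\mathcal S_r\setminus B_r(x)|$ are at most $C_{\epsilon,D}\,\rho^cr^q$. By (H1), these radii contribute $o(1)$ to the corresponding integrals. For $r\le\epsilon\rho$ we use the law of large numbers. Letting $\epsilon\to0$ and $D\to\infty$ after $j\to\infty$, we get
\[
\int|U'\cap\mathcal S_r\setminus B_r(x)|\,d\nu_j\to1\qquad\text{in probability.}
\]
Let $v_j$ be the volume of the perforated domain. By (H1) and (H2), $\E v_j\to v:=\E|U\setminus T|>0$. Averaging the survival probability of $X$ over the obstacles gives
\begin{equation}\label{surv}
\E\la1_U,e^{-tH_j}1_U\ra\to e^{-1}v .
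\end{equation}

On the other hand, let $N_j:=\la1_U,e^{-t(H_j-c_j)}1_U\ra$. The negative part of $\lambda_1(H_j)-c_j$ is tight, so $N_j\le v_j+o(1)$ in probability. For fixed $\tau>t$,
\[
\min\{N_j,v_j\}\ge\la1_U,\min\{e^{-\tau(H_j-c_j)},1\}1_U\ra .
\]
The mean of the right side tends to $v$ as $j\to\infty$ and then $\tau\to0$, because $\cH_{\sigma,\nu}$ is densely defined. Hence $N_j-v_j\to0$ in probability.

The constants $c_j$ are bounded below, since $H_j\ge0$ and the limit is not almost surely zero. By bounded convergence, the left side of \eqref{surv} equals $e^{-tc_j}v+o(1)$. Thus $tc_j\to1$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thmC}]
It suffices to prove (H1). The rest then follows from Theorem \ref{thmB}, applied along a subsequence, and the convergence of types. Suppose therefore that $\int r^{2\beta}d\nu_j\to\infty$ along a subsequence.

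By tightness and $\P(Y\ne0)>0$, there is a compact set $\mathcal K\subset L^2(U)$ such that, with probability bounded below, $H_j$ has a normalized ground state $u_j\in\mathcal K$. We show that this is impossible.

Define $L=L_j$ by
\[
L^{2b}\int\min\{r,L\}^{2\beta}d\nu_j=1 .
\]
Then $L\to0$. Consider the points $x\in4L\mathbb Z^n$ with $B_{2L}(x)\subset U$. Let $L^{-2s}\lambda_x$ be the lowest Dirichlet eigenvalue of $B_L(x)$ perforated by the balls $\overline B_{\min\{r_i,L\}}(x_i)$. The variables $\lambda_x$ are i.i.d.

After rescaling by $L$, the measure of the truncated radii has $2\beta$-th moment equal to one. Apply Theorem \ref{thmB} to $B_1\subset B_2$. Along a subsequence, $\lambda_x-c_j'$ converges in law in $(-\infty,\infty]$ to $\lambda:=\lambda_1(\cH_{\sigma,\nu})$, for some constants $c'_j$ and some $(\sigma,\nu)\ne(0,0)$.

The variable $\lambda$ is finite with positive probability, and it is not bounded above. Indeed, if $\nu\ne0$, the obstacles cover $B_1$ with positive probability. If $\sigma>0$, the constant Fourier mode of $\xi$ adds an independent nondegenerate Gaussian variable to $\lambda$.

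Choose $D_0$ with $\P(\lambda<D_0)>0$, and let $D>0$. Call $x$ \emph{low} if $\lambda_x-c_j'<D_0$, and \emph{high} if $\lambda_x-c_j'>D_0+D$. Along a subsequence, these events have limiting probabilities $p_->0$ and $p_+>0$. If $|g(y)|\lesssim(1+|y|)^{-n-2s}$, the law of large numbers gives
\begin{equation}\label{lln}
\sup_{u\in\mathcal K}\Big|\sum_{x\text{ high}}\int u(y)^2g\Big(\frac{y-x}L\Big)dy-4^{-n}p_+\|u\|^2\int g\Big|\to0\qquad\text{in probability.}
\end{equation}
The same holds for the low points, with $p_-$.

In particular, the balls $B_L(x)$ with $x$ low carry a positive fraction of $\|u_j\|^2$. If an obstacle of radius greater than $L$ meets $B_L(x)$, then $u_j$ vanishes on a fixed fraction of $B_{2L}(x)$. All such balls together carry a mass of at most
\[
C\sup_{u\in\mathcal K,\ |y|\le3L}\|u(\cdot+y)-u\|^2=o(1).
\]
So some low ball meets no such obstacle, and $L^{2s}\lambda_1(H_j)\le c_j'+D_0$.

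Fix a nonzero $\chi\in C_c^\infty(B_1)$ and put $\chi_x:=\chi((\cdot-x)/L)$. If $x$ is high, then $\chi_xu_j$ is a test function for $\lambda_x$. The localization formula on $\R^n$ gives
\[
D\|\chi_xu_j\|^2\le L^{2s}\big(\cE(\chi_xu_j)-\lambda_1(H_j)\|\chi_xu_j\|^2\big)\le\int u_j(y)^2g\Big(\frac{y-x}L\Big)dy .
\]
Here $g(y)=\frac12\int|\chi(y)-\chi(y')|^2\mathsf k(y-y')\,dy'$ if $s<1$, and $g=|\nabla\chi|^2$ if $s=1$. Sum over the high points and use \eqref{lln} on both sides. We obtain $D\int\chi^2\le\int g$, which is false for large $D$.
\end{proof}

\end{document}
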